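\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\MA}{Monge--Amp\`ere}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theor}{Theorem}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{ex}{Example}
\newtheorem{remar}[theor]{Remark}

\begin{document}
\title[Monge--Amp\`ere equation, flat slices and Calabi's question]
{The complex Monge--Amp\`ere equation, flat slices and a question of Calabi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an entire plurisubharmonic solution of $\det(u_{j\bar k})=1$ on
$\C^n$ which is quadratic in $n-1$ of the variables defines a flat \K\ metric,
and we list all such solutions. For $n=2$ this answers a question of Y.~Pan and
Y.~Zhang. The result follows from a splitting theorem which assumes neither
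completeness nor growth conditions. On $\C^2$ we also prove that a solution
defines a flat metric as soon as the complex lines of one parallel family are
intrinsically flat. An explicit algebraic solution shows that $n-1$ cannot be
replaced by $n-2$.
\end{abstract}

\maketitle

\section{Introduction}
Let $u$ be a smooth plurisubharmonic function on a domain of $\C^n$, $n\geq 2$,
satisfying the complex \MA\ equation
\begin{equation}\label{ma}
\det (u_{j\bar k})=1 .
\end{equation}
Then $\omega=i\partial\bar\partial u$ is the \K\ form of a Ricci-flat metric $g$.
We call $u$ a {\em solution}, and an {\em entire solution} if its domain is
$\C^n$. Throughout the paper $m=n-1$, and the coordinates are written $(z,w)$
with $z=(z_1,\dots,z_m)\in\C^m$ and $w\in\C$. The hypersurfaces
$\{w=\mathrm{const}\}$ will be called {\em slices}. The metric induced on them
is given by the $m\times m$ matrix
$$H=(u_{z_j\bar z_k}).$$

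By the theorem of J\"orgens, Calabi and Pogorelov, entire convex solutions of
the real \MA\ equation are quadratic polynomials. This fails for (\ref{ma}), and
E.~Calabi \cite{calabi} asked whether the metric of an entire solution is at
least flat. Some hypothesis is needed, since C.~LeBrun \cite{lebrun} showed that
the Taub--NUT metric comes from an entire solution on $\C^2$.

\begin{ex}\label{basic}\rm
Let $A:\C\to GL(m,\C)$, $b:\C\to\C^m$ and $h:\C\to\C$ be holomorphic, with
$h'\det A=1$, and let $f$ be holomorphic on $\C^n$. Then
\begin{equation}\label{model}
u(z,w)=|A(w)z+b(w)|^2+|h(w)|^2+\re f(z,w)
\end{equation}
is an entire solution. Its metric is the pull-back of the Euclidean one by
$(z,w)\mapsto (A(w)z+b(w),h(w))$, so it is flat. It is incomplete unless $h$ is
affine. The solution found by M.~Warren \cite{warren}, whose flatness was
established by S.~Myga \cite{myga}, is of this type, with $A$ and $h$
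exponentials. On the other hand, on the cylinder $\C\times\{|w|<1\}$ the function
\begin{equation}\label{cylinder}
u(z,w)=\frac{|z|^2+\re(\bar w z^2)}{1-|w|^2}+|w|^2-\frac{|w|^4}{4}
\end{equation}
is a solution which is quadratic in $z$ and whose metric is not flat: at the
origin $|R_{z\bar z z\bar z}|=|u_{zz\bar w}|^2=1$.
\end{ex}

In both cases the slices are flat. This suggests two questions.

\vskip 0.3cm
\noindent
{\bf Question 1.}
Let $u$ be an entire solution which, for each $w$, is a polynomial of degree two
in $(z,\bar z)$. Is $g$ flat?

\vskip 0.3cm
\noindent
{\bf Question 2.}
Let $u$ be an entire solution on $\C^2$ such that the metric induced on each
slice is flat. Is $g$ flat?

\vskip 0.3cm

For $n=2$, Question 1 was posed by Y.~Pan and Y.~Zhang \cite[Section 4]{panzhang}.
They studied the solutions which are quadratic in one variable, and constructed
nowhere flat ones on cylinders as well as flat entire ones. They left open
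whether a non-flat entire one exists. The known Liouville theorems for
(\ref{ma}), such as those of Y.~Wang \cite{wang}, A.-M.~Li and L.~Sheng
\cite{lisheng}, and J.~Hu and L.~Sheng \cite{husheng}, impose growth conditions
in all directions and conclude that $u$ is a quadratic polynomial. They cannot
apply here, because the functions $A$, $b$, $h$ in (\ref{model}) may grow
arbitrarily fast.

Our first result is a splitting theorem. Its hypothesis involves only the
determinant of $H$, and the slices may be arbitrary domains.

\begin{theor}\label{split}
Let $U\subset\C^m$ be a domain and let $u$ be a solution on $U\times\C$ such that
$\det H$ does not depend on $z$. Then $g$ is locally the \K\ product of a slice,
which is Ricci-flat, and a flat complex curve. In particular $g$ is flat if $n=2$.
\end{theor}

It gives a positive answer to Question 1 in every dimension, together with a
classification.

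\begin{cor}\label{quadratic}
Let $u$ be an entire solution on $\C^n$ such that $H$ does not depend on $z$.
This holds if, for each $w$, $u$ is a polynomial of degree at most three in
$(z,\bar z)$. Then $u$ has the form (\ref{model}). In particular $g$ is flat.
\end{cor}

The hypothesis of Question 2 is weaker. It says that $u_{z\bar z}$ is, on each
slice, the squared modulus of a zero-free entire function. So the slices may a
priori be incomplete, and $u$ may grow arbitrarily fast along them. Our second
result shows that the answer is again positive.

\begin{theor}\label{flatslices}
Let $u$ be an entire solution on $\C^2$ all of whose slices are flat. Then
$u_{z\bar z}$ does not depend on $z$. Hence $u$ has the form (\ref{model}) and
$g$ is flat.
\end{theor}

The proof of Theorem \ref{split} relies on the \MA\ foliation of E.~Bedford and
M.~Kalka \cite{bedfordkalka}, and on the curvature of its normal bundle, computed
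by E.~Bedford and D.~Burns \cite{bedfordburns}. The idea of combining that
computation with Ahlfors' lemma is due to Burns \cite{burns}, who applies it on
parabolic leaves. Here we have no control on the leaves, but the curvature turns
out to be a function on the $w$-plane, and the lemma can be applied there.
Related rigidity theorems for Ricci-flat fibrations with compact fibres were
proved by V.~Tosatti and Y.~Zhang \cite{tosattizhang} and by H.-J.~Hein
\cite{hein}. Theorem \ref{flatslices} is reduced to Corollary \ref{quadratic} by
a lemma on entire functions of one variable.

\vskip 0.3cm

Section \ref{secfol} describes the horizontal foliation and proves the Schwarz
lemma that we need. Section \ref{secproofs} contains the proofs of the three
results and ends with an example showing that Corollary \ref{quadratic} is sharp.

\section{The horizontal foliation, its curvature and the Schwarz lemma}\label{secfol}
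Let $\Delta_R=\{|w|<R\}$, with $0<R\leq\infty$, and let $u$ be a solution on
$U\times\Delta_R$. Define $a=(a_1,\dots,a_m)$ by
\begin{equation}\label{defa}
\sum_{j}a_jH_{jk}=-u_{w\bar z_k},\qquad k=1,\dots,m .
\end{equation}
The vector field $v=\partial_w+\sum_ja_j\partial_{z_j}$ is orthogonal to the
slices. Completing the square gives
\begin{equation}\label{decomp}
\omega=\sigma+i\,c\,dw\wedge d\bar w,\qquad
\sigma=i\sum_{j,k}H_{jk}\,(dz_j-a_jdw)\wedge\overline{(dz_k-a_kdw)} .
\end{equation}
The function $c$ is the Schur complement of $H$ in the complex Hessian of $u$, so
(\ref{ma}) says that $c=1/\det H$.

Assume from now on in this section that $\det H$ depends only on $w$. Then
$c\,dw\wedge d\bar w$ is closed, and hence so is $\sigma$. The kernel of $\sigma$
is spanned by the real and imaginary parts of $v$. As the kernel of a closed form
of constant rank, it is integrable. Its leaves are complex curves transverse to
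the slices. Near a point $(z_0,w_0)$ they are therefore graphs
$w\mapsto z(w;\zeta)$, where $z(w;\zeta)$ is smooth, holomorphic in $w$, and
\begin{equation}\label{flow}
\partial_wz(w;\zeta)=a(z(w;\zeta),w),\qquad z(w_0;\zeta)=\zeta .
\end{equation}
The pull-back of $\sigma$ by $(\zeta,w)\mapsto(z(w;\zeta),w)$ is closed and has
the $w$-directions in its kernel. So it does not depend on $w$, and it equals the
restriction of $\sigma$ to the slice $\{w=w_0\}$.

Consider the following smooth function on $\Delta_R$:
$$\lambda=\partial_w\partial_{\bar w}\log\det H .$$

\begin{lem}\label{schwarz}
We have $\lambda\geq0$. If $\lambda(w_0)=0$, then $\partial a/\partial\bar z=0$
on the whole slice $\{w=w_0\}$. Moreover, for every finite $r\leq R$,
\begin{equation}\label{ahlfors}
\lambda(w)\leq\lambda_r(w):=\frac{m\,r^2}{(r^2-|w|^2)^2},\qquad |w|<r .
\end{equation}
\end{lem}

\begin{proof}
Fix $(z_0,w_0)$. After a linear change of $z$ we may assume $H(z_0,w_0)=I$. This
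multiplies $\det H$ by a constant and leaves $\lambda$ unchanged. Let
$$P(w)=\frac{\partial z}{\partial\zeta}(w;z_0),\qquad
Q(w)=\frac{\partial z}{\partial\bar\zeta}(w;z_0),\qquad \mu=P^{-1}Q .$$
These $m\times m$ matrices are holomorphic near $w_0$, with $P(w_0)=I$ and
$\mu(w_0)=0$. By (\ref{flow}),
$$\mu_1:=\mu'(w_0)=\frac{\partial a}{\partial\bar z}(z_0,w_0).$$
Put $K=P^{t}H\bar P$, where $H$ is evaluated along the leaf through $(z_0,w_0)$.
Since $dz=P(d\zeta+\mu\,d\bar\zeta)$ on each slice, the invariance of $\sigma$
along the leaves reads
$$(d\zeta+\mu\,d\bar\zeta)^{t}\wedge K\,(d\bar\zeta+\bar\mu\,d\zeta)
=d\zeta^{t}\wedge d\bar\zeta .$$
The $(2,0)$-part says that $K\bar\mu$ is symmetric. The $(1,1)$-part then gives
$K-K\bar\mu\mu=I$, that is, $K=(I-\bar\mu\mu)^{-1}$. As $K$ is Hermitian,
$K^t=(I-\mu\bar\mu)^{-1}$, and therefore
$$\bar\mu K^{t}=K\bar\mu=(K\bar\mu)^t=\bar\mu^{t}K^{t}.$$
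Thus $\mu$ is symmetric and $\bar\mu=\mu^*$. Taking determinants we obtain
$$\log\det H=-\log\det(I-\mu^*\mu)-\log|\det P|^2 .$$
The last term is harmonic in $w$. Write $s=w-w_0$ and let $\|\cdot\|$ be the
Hilbert--Schmidt norm. Then
$$-\log\det(I-\mu^*\mu)=\|\mu\|^2+\tfrac12|s|^4\tr(\mu_1^*\mu_1)^2+O(|s|^5),$$
all the functions being real analytic. Hence
$$\lambda=\|\mu'\|^2+2|s|^2\tr(\mu_1^*\mu_1)^2+O(|s|^3).$$
In particular $\lambda(w_0)=\|\mu_1\|^2$. Since $z_0$ is arbitrary, this proves
the first two assertions.

Suppose that $\lambda(w_0)>0$. The function $\log\|\mu'\|^2$ is subharmonic, and
$\tr(\mu_1^*\mu_1)^2\geq\|\mu_1\|^4/m$ by the Cauchy--Schwarz inequality. It
follows that
\begin{equation}\label{curv}
\partial_w\partial_{\bar w}\log\lambda\geq\frac2m\,\lambda
\end{equation}
at $w_0$, and so at every point of $\Delta_R$ where $\lambda>0$.

We conclude by the argument of Ahlfors \cite{ahlfors}. Let $r<R$. The function
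$\lambda_r$ satisfies (\ref{curv}) with equality, and $\lambda/\lambda_r$ tends
to $0$ as $|w|\to r$. If this ratio is not identically zero, it has a positive
interior maximum. At that point
$$0\geq\partial_w\partial_{\bar w}\log(\lambda/\lambda_r)
\geq\frac2m(\lambda-\lambda_r),$$
so the maximum is at most $1$. The case $r=R<\infty$ follows by continuity.
\end{proof}

For the solution (\ref{cylinder}) one has $H=(1-|w|^2)^{-1}$, so equality holds
in (\ref{ahlfors}) with $r=1$.

\section{The proofs of the main results}\label{secproofs}
\begin{proof}[Proof of Theorem \ref{split}]
Letting $r\to\infty$ in (\ref{ahlfors}) gives $\lambda\equiv0$. By Lemma
\ref{schwarz}, $a$ is holomorphic in $z$. By (\ref{flow}), $a$ is also
holomorphic along the leaves, that is, $\bar v(a)=0$. Hence
$\partial a/\partial\bar w=0$ and $v$ is a holomorphic vector field.

Consequently $z(w;\zeta)$ is holomorphic in $(\zeta,w)$, and $(\zeta,w)$ are
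local holomorphic coordinates. In these coordinates $\sigma$ is the \K\ form of
the slice $\{w=w_0\}$. This slice is Ricci-flat, because $\det H$ is constant on
it. Finally, $\lambda\equiv0$ means that $\log c$ is harmonic on $\C$. So
$c=|h'|^2$ for an entire function $h$ without critical points, and
(\ref{decomp}) becomes
\begin{equation}\label{product}
\omega=i\sum_{j,k}H_{jk}(\zeta,w_0)\,d\zeta_j\wedge d\bar\zeta_k
+i\,dh\wedge d\bar h .
\end{equation}
This is the required product decomposition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
If $u$ has degree at most three in $(z,\bar z)$, then on each slice $H$ is a real
affine function of $z$ with positive definite values. Such a function is
constant.

Suppose then that $H=H(w)$. By the previous proof $a$ is holomorphic on $\C^n$.
Differentiating (\ref{defa}) in $z_l$ gives
$$\sum_j\frac{\partial a_j}{\partial z_l}\,H_{jk}=-\partial_wH_{lk},$$
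so $\partial a/\partial z$ depends only on $w$. Thus (\ref{flow}) is a linear
inhomogeneous system with entire coefficients. Taking $w_0=0$, its solution is
$$z=M(w)\zeta+\gamma(w),$$
with $M:\C\to GL(m,\C)$ and $\gamma:\C\to\C^m$ holomorphic. The coordinates
$(\zeta,w)$ are therefore global. Formula (\ref{product}) holds on all of $\C^n$,
with the constant matrix $H(0)$ in its first term.

After a linear change of $\zeta$ we have $\zeta=A(w)z+b(w)$ and
$$\omega=i\partial\bar\partial\,(|\zeta|^2+|h|^2).$$
So $u-|\zeta|^2-|h|^2$ is pluriharmonic on $\C^n$, hence the real part of an
entire function. Equation (\ref{ma}) gives $|h'\det A|=1$. Multiplying $h$ by a
constant of modulus one, we get $h'\det A=1$.
\end{proof}

For Theorem \ref{flatslices} we need the following lemma. Its first step is the
polarization argument that goes back to Calabi \cite{calabi53}.

\begin{lem}\label{onevar}
Let $Z$ be an entire function of $z\in\C$ such that $Z_z$ has no zeros. Denote by
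a prime the operator $d/dZ=Z_z^{-1}\,d/dz$, and put $k=z'=1/Z_z$. Suppose that
$y$ and $B$ are entire functions satisfying
\begin{equation}\label{hermitian}
|y|^2=|k''|^2+|Zy'+2y|^2+|B''|^2+2\re\big(y'\,\overline{(ZB)''}\big).
\end{equation}
Then $Z$ is an affine function of $z$.
\end{lem}

\begin{proof}
We shall use twice the following fact. If $G$ and $\Phi$ are entire and
$\Phi(G(z))=z$ on an open set, then this holds on $\C$; so $G$ is injective, and
hence affine.

If $y'\equiv0$, then (\ref{hermitian}) reads $0=|k''|^2+3|y|^2+|B''|^2$. Thus
$z'''=k''=0$, so $z$ is a polynomial in $Z$, and $Z$ is affine. We assume from
now on that $y'\not\equiv0$ and derive a contradiction.

Consider the holomorphic curve
$$x=(x_1,\dots,x_6)=\big(y,\ k'',\ Zy'+2y,\ B'',\ y',\ (ZB)''\big):\C\to\C^6 .$$
By (\ref{hermitian}) it lies in the null cone of the Hermitian form
$$q(x,x)=|x_1|^2-|x_2|^2-|x_3|^2-|x_4|^2-2\re(x_5\bar x_6),$$
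which has signature $(2,4)$. The function $q(x(z),x(\tilde z))$ is holomorphic in
$z$, antiholomorphic in $\tilde z$, and zero for $z=\tilde z$. So it vanishes
identically. The linear span of the curve is thus totally isotropic and has
dimension at most two. Equivalently, the space $E$ of functions spanned by
$x_1,\dots,x_6$ has dimension at most two.

Now $y'=x_5$ and $Zy'=x_3-2x_1$ are linearly independent elements of $E$. Hence
$x_j=y'\,p_j(Z)$, where $p_j(Z)=\alpha_jZ+\beta_j$. Dividing (\ref{hermitian}) by
$|y'|^2$ we get
$$|p_1|^2=|p_2|^2+|Z+2p_1|^2+|p_4|^2+2\re p_6 .$$
Since $Z$ is an open map, this is an identity of polynomials in $Z,\bar Z$. The
coefficients of $|Z|^2$ give
$$|\alpha_1|^2=|\alpha_2|^2+|1+2\alpha_1|^2+|\alpha_4|^2 .$$
In particular $\alpha_1\neq0$, and $\nu=1/\alpha_1$ satisfies
\begin{equation}\label{nu}
|\nu|^2\,(|\alpha_2|^2+|\alpha_4|^2)=1-|\nu+2|^2 .
\end{equation}
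Therefore $\re\nu\leq-1$.

Put $T=Z+\nu\beta_1$, so that $Ty'=\nu y$. At a zero of $T$, the function $T$
would be a local coordinate and $\nu$ would be the order of vanishing of $y$.
This is impossible, since $\re\nu<0$. Hence $T=e^G$ with $G$ entire and $G_z$
nowhere zero. Writing $T^\rho$ for $e^{\rho G}$, we find that $y$ is a non-zero
multiple of $T^\nu$ and that
$$E=\operatorname{span}\{T^{\nu},\,T^{\nu-1}\}.$$
Moreover, $\alpha_j\neq0$ exactly when $x_j$ has a non-zero component along
$T^\nu$.

We have $z'''=k''\in E$ and $dZ=e^GdG$. Integrating three times, we see that $z$
is locally an exponential polynomial in $G$. So $G$ is affine, say $G_z=\kappa$.
Then $k=1/(\kappa T)$ and $k''=2/(\kappa T^{3})$. Exponentials with distinct
exponents are linearly independent, so $k''\in E$ forces $\nu=-3$ or $\nu=-2$.

If $\nu=-3$, then $\alpha_2\neq0$, while the right-hand side of (\ref{nu})
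vanishes. This is a contradiction.

If $\nu=-2$, then $\alpha_2=0$, and (\ref{nu}) gives $\alpha_4\neq0$. Thus
$B''=c_1T^{-2}+c_2T^{-3}$ with $c_1\neq0$. The function
$$(ZB)'''=ZB'''+3B''$$
is then a combination of $T^{-2},T^{-3},T^{-4}$ in which the coefficient of
$T^{-2}$ is $-2c_1+3c_1\neq0$. But $(ZB)''$ belongs to $E$, so its derivative is
a combination of $T^{-3}$ and $T^{-4}$ only. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatslices}]
The slices are flat exactly when $\ell=\frac12\log u_{z\bar z}$ is harmonic in
$z$. Set
$$F(z,w)=\ell(0,w)+2\int_0^z\ell_z(t,w)\,dt,\qquad
Z(z,w)=\int_0^ze^{F(t,w)}\,dt .$$
Both functions are smooth on $\C^2$ and entire in $z$. Since $\re F=\ell$, we
have $u_{z\bar z}=|Z_z|^2$. So $u-|Z|^2$ is harmonic in $z$, and the same
construction gives
$$u=|Z|^2+2\re\varphi ,$$
with $\varphi$ smooth on $\C^2$ and entire in $z$.

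Fix $w$ and use the notation of Lemma \ref{onevar}. The functions
$$X=Z_w,\qquad Y=Z_{\bar w},\qquad B=(\varphi_{\bar w})'$$
are entire in $z$, and
\begin{align*}
u_{z\bar w}&=Z_z\,(Y'\bar Z+\bar X+B),\\
u_{w\bar w}&=|X|^2+|Y|^2+2\re(Z_{w\bar w}\bar Z+\varphi_{w\bar w}).
\end{align*}
Divided by $|Z_z|^2$, equation (\ref{ma}) becomes
$u_{w\bar w}-|Y'\bar Z+\bar X+B|^2=|k|^2$. Expanding the square, we obtain
\begin{align*}
|Y|^2={}&|k|^2+|ZY'|^2+|B|^2+2\re\big(Y'\,\overline{ZB}\big)\\
&+2\re\big((XY'-Z_{w\bar w})\bar Z+BX-\varphi_{w\bar w}\big).
\end{align*}
Use $Z$ as a local coordinate on the slice and apply
$\partial_Z^2\partial_{\bar Z}^2$. This operator annihilates the second line, and
what remains is (\ref{hermitian}) with $y=Y''$. By Lemma \ref{onevar}, $Z$ is
affine in $z$. Hence $u_{z\bar z}=|Z_z|^2$ does not depend on $z$, and Corollary
\ref{quadratic} completes the proof.
\end{proof}

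\begin{remar}\rm
The hypotheses of Corollary \ref{quadratic} leave little room. The solution
(\ref{cylinder}) shows that $w$ must range over the whole plane. Next, consider
on $\C^2$ the function
$$u_0=\Psi(t),\qquad \Psi(t)=2\sqrt{1+t},\qquad
t=\big|(1+|w|^2)z+\bar w\big|^2 .$$
Up to normalization, this is the potential of the Eguchi--Hanson metric on the
affine quadric (see \cite{stenzel}), restricted to an open subset isomorphic to
$\C^2$. One can check directly that it is an entire solution. Indeed,
\begin{align*}
t_{z\bar z}t_{w\bar w}-|t_{z\bar w}|^2&=1+2t,\\
t_{w\bar w}|t_z|^2+t_{z\bar z}|t_w|^2-2\re(t_{z\bar w}t_{\bar z}t_w)&=2t(1+t).
\end{align*}
So the complex Hessian of $u_0$ has determinant
$$(1+2t)\,\dot\Psi^2+2t(1+t)\,\dot\Psi\ddot\Psi=1,$$
and it is positive definite because
$$(u_0)_{z\bar z}=(1+|w|^2)^2\,(1+t/2)\,(1+t)^{-3/2}>0 .$$
The slice $\{w=0\}$ has positive Gaussian curvature at $z=0$. A complex curve in
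a flat \K\ manifold has non-positive curvature, so the metric of $u_0$ is not
flat.

Thus Corollary \ref{quadratic} fails if $u^2$, rather than $u$, is assumed to be
quadratic in $z$. Moreover, $u_0(z_1,w)+|z_2|^2+\dots+|z_m|^2$ is a non-flat
entire solution on $\C^n$ which is quadratic in $n-2$ variables. Solutions of
degree four or more in $(z,\bar z)$, and in particular general polynomial
solutions, are not settled by the results of this paper.
\end{remar}

\end{document}
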